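\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\diag}{diag}
\newcommand{\fr}{\mathfrak}
\newcommand{\R}{\mathbb{R}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\begin{document}

\title[Einstein metrics on Stiefel manifolds]
{Homogeneous Einstein metrics on Stiefel manifolds from Brouwer's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $\SO(n)$-invariant Einstein metrics on the Stiefel manifold
$V_k\R^n=\SO(n)/\SO(n-k)$. Using Gr\"obner bases, Arvanitoyeorgos, Sakane and
Statha found two such metrics on $V_4\R^n$ $(n\ge 6)$ and four on $V_5\R^7$, in
addition to the two metrics of Jensen. We obtain both results from one short
argument, which rests on Brouwer's fixed point theorem and needs no computer.
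The same argument gives at least four invariant Einstein metrics whenever
$4\le k\le n-2$, and at least six whenever $5\le k\le n-2$.
\end{abstract}

\maketitle

\section{Introduction}

An Einstein metric is a Riemannian metric $g$ whose Ricci tensor equals
$\lambda g$ for a real number $\lambda$; the standard reference is \cite{Be}.
For invariant metrics on a compact homogeneous space this condition is a system
of algebraic equations, which has to be solved in positive numbers. Variational
and topological criteria for the existence of a solution are given in
\cite{WZ}, \cite{BWZ} and \cite{Bom}.

Our subject is the Stiefel manifold $V_k\R^n=\SO(n)/\SO(n-k)$, for which the
earlier results are as follows. A.~Sagle \cite{S} constructed one invariant
Einstein metric, and G.~Jensen \cite{J} obtained two when $k\ge 3$.
A.~Arvanitoyeorgos, V.~V.~Dzhepko and Yu.~G.~Nikonorov \cite{ADN} proposed to
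search among metrics that are also invariant under a block diagonal subgroup of
$\SO(k)$, and found two further solutions on $\SO(sj+\ell)/\SO(\ell)$ for $s>1$
and $\ell>j\ge3$. With blocks of unequal sizes, Arvanitoyeorgos, Y.~Sakane and
M.~Statha \cite{ASS1} showed that there are at least four invariant Einstein
metrics on $V_4\R^n$ $(n\ge 6)$ and at least six on $V_5\R^7$. Their proof
eliminates variables by computer. For $V_4\R^n$ it analyses three polynomials of
degree $10$ whose coefficients depend on $n$, and for $V_5\R^7$ it solves
equations of degrees $22$ and $10$ numerically. Gr\"obner bases later gave
metrics other than Jensen's on $V_5\R^n$ for $n\ge 7$ (\cite{A}) and on
$V_{2j}\R^n$ for $2\le j\le \frac25n-1$ (\cite{ASS2}).

Here we keep the families of metrics of \cite{ADN} and \cite{ASS1}, but we only
compare the eigenvalues of the Ricci tensor with each other. We describe two
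regions of metrics, each homeomorphic to an octant. On each of the three faces,
and also at infinity, a different eigenvalue fails to be the largest one (after
a suitable weighting). Brouwer's theorem then provides an interior point where
all eigenvalues agree. The position of this point shows at once that it is a
positive solution and that it is not one of Jensen's. This proves both theorems
of \cite{ASS1}, with the same symmetry groups. At no extra cost it gives four
Einstein metrics on $V_k\R^n$ for $4\le k\le n-2$ and six for $5\le k\le n-2$
(Theorem \ref{main}), which to our knowledge is new in this generality. The only
results we quote are Brouwer's theorem and the general formula for the Ricci
curvature of a homogeneous space.

\section{Metrics with block symmetries and their Ricci tensor}

Let $n=p+q+m$, where $p\ge1$ and $q,m\ge 2$, and put $k=p+q$ and $N=n-2$. Divide
$\{1,\dots,n\}$ into consecutive blocks $I_1,I_2,I_3$ of sizes $p,q,m$. Let
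$G=\SO(n)$ and let $H=\SO(m)$ act on the coordinates in $I_3$, so that
$G/H=V_k\R^n$. The matrices $e_{ab}=E_{ab}-E_{ba}$ $(a<b)$ are orthogonal for
the Killing form $B(X,Y)=N\tr XY$, and $-B(e_{ab},e_{ab})=2N$. For distinct
$a,b,c,d$ we have $[e_{ab},e_{bc}]=e_{ac}$ and $[e_{ab},e_{cd}]=0$.

Write $\fr m_i$ for the span of the $e_{ab}$ with $a,b\in I_i$, and $\fr m_{ij}$
for the span of those with $a\in I_i$, $b\in I_j$. On the tangent space
$\fr p=\fr m_1\oplus\fr m_2\oplus\fr m_{12}\oplus\fr m_{13}\oplus\fr m_{23}$ of
$G/H$ consider the scalar products
\begin{equation}\label{metric}
\langle\ ,\ \rangle=u(-B)|_{\fr m_1}+v(-B)|_{\fr m_2}+z(-B)|_{\fr m_{12}}
+x(-B)|_{\fr m_{13}}+(-B)|_{\fr m_{23}}
\end{equation}
with positive coefficients. They are
$\Ad(\SO(p)\times\SO(q)\times\SO(m))$-invariant, so they define $G$-invariant
metrics. For $p=1$ the summand $\fr m_1$ is absent and we set $u=0$.

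The next formulas agree with those in \cite{ASS1}. We derive them by counting
triples of indices.

\begin{lemma}\label{ricci}
The Ricci endomorphism of \eqref{metric}, multiplied by $4N$, acts on the
summands of $\fr p$ as the scalars
\begin{align*}
R_1&=\frac{p-2}{u}+\frac{qu}{z^2}+\frac{mu}{x^2}\qquad(\text{if }p\ge2),\\
R_2&=\frac{q-2}{v}+\frac{pv}{z^2}+mv,\\
R_{12}&=\frac{2N}{z}+m\,\frac{z^2-x^2-1}{xz}-\frac{(p-1)u+(q-1)v}{z^2},\\
R_{13}&=\frac{2N}{x}+q\,\frac{x^2-z^2-1}{xz}-\frac{(p-1)u}{x^2},\\
R_{23}&=2N-p\,\frac{x^2+z^2-1}{xz}-(q-1)v .
\end{align*}
\end{lemma}

\begin{proof}
Conjugation by $\diag(\varepsilon_1,\dots,\varepsilon_n)$, where
$\varepsilon_a=\pm1$, preserves $G$ and $H$ and multiplies $e_{ab}$ by
$\varepsilon_a\varepsilon_b$. It therefore induces an isometry of $G/H$ fixing
the origin. Given two different basis vectors, one of these isometries reverses
the first and fixes the second. Hence the Ricci tensor is diagonal in the basis
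$\{e_{ab}\}$ of $\fr p$.

Since $G$ is compact, \cite[Corollary 7.38]{Be} states that for $X\in\fr p$ and
an orthonormal basis $\{X_i\}$ of $\fr p$,
\[
\Ric(X,X)=-\frac12B(X,X)-\frac12\sum_i|[X,X_i]_{\fr p}|^2
+\frac14\sum_{i,j}\langle[X_i,X_j]_{\fr p},X\rangle^2 .
\]
Let $t_{ab}$ be the coefficient of \eqref{metric} on $e_{ab}$. With the
orthonormal basis $e_{ab}/\sqrt{2Nt_{ab}}$ we get
\[
4N\,\frac{\Ric(e_{ab},e_{ab})}{\langle e_{ab},e_{ab}\rangle}
=\frac{2N}{t_{ab}}
+\sum_c\frac{t_{ab}^2-t_{ac}^2-t_{bc}^2}{t_{ab}\,t_{ac}\,t_{bc}},
\]
where $c\ne a,b$ runs over the indices for which at most one of $a,b,c$ lies in
$I_3$. If $a,b\in I_2$, then the indices $c$ in $I_1$, $I_2$, $I_3$ contribute
$p(v/z^2-2/v)$, $-(q-2)/v$ and $m(v-2/v)$, which gives $R_2$. If $a\in I_1$ and
$b\in I_2$, they contribute $-(p-1)u/z^2$, $-(q-1)v/z^2$ and
$m(z^2-x^2-1)/(xz)$, which gives $R_{12}$. If $a\in I_1$ and $b\in I_3$, they
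contribute $-(p-1)u/x^2$, $q(x^2-z^2-1)/(xz)$ and $0$, which gives $R_{13}$.
Exchanging the roles of $I_1$ and $I_2$ gives $R_1$ and $R_{23}$.
\end{proof}

For $x=1$ and $u=v=z=t$ (with $u$ omitted if $p=1$) these scalars reduce to
$(k-2)/t+mt$ and $2N-(k-1)t$. The two are equal exactly when
\begin{equation}\label{jensen}
t=\frac{n-2\pm\sqrt{(n-2)^2-(n-1)(k-2)}}{n-1}.
\end{equation}
As $3\le k\le n-2$, these are two distinct positive numbers. They give Jensen's
metrics.

\section{A fixed point lemma}

The following is a form of the lemma of Knaster, Kuratowski and Mazurkiewicz
\cite{KKM}. We recall its standard derivation from Brouwer's theorem, which says
that a continuous map of a closed simplex to itself has a fixed point.

\begin{lemma}\label{kkm}
Let $f_1,f_2,f_3$ be continuous real functions of
$(s_1,s_2,s_3)\in[0,\infty)^3$ and let $F=\max\{0,f_1,f_2,f_3\}$. Assume that
the set $\{F=0\}$ is bounded and that $f_i<F$ on the face $s_i=0$, for
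$i=1,2,3$. Then $f_1,f_2,f_3$ have a common zero in $(0,\infty)^3$.
\end{lemma}

\begin{proof}
Choose $L>0$ with $s_1+s_2+s_3<L$ on $\{F=0\}$, and put $s_0=L-s_1-s_2-s_3$ and
$f_0=0$. On the simplex $\{s_0,\dots,s_3\ge0\}$ the four functions $d_i=F-f_i$
are nonnegative, at every point at least one of them vanishes, and $d_i>0$
wherever $s_i=0$. Suppose that they have no common zero. Then the map
$(s_i)\mapsto(Ld_i/\sum_jd_j)$ has a fixed point. At this point some $d_i$
vanishes, and hence so does $s_i$, a contradiction. So the $d_i$ have a common
zero. There every $s_i$ is positive and every $f_i$ equals $f_0=0$.
\end{proof}

\section{The Stiefel manifolds $V_{p+q}\R^{p+q+m}$ for $p=1,2$}

From now on $p\in\{1,2\}$, $q\ge3$ and $m\ge2$. We take $x,z,v$ as independent
variables and define $u$ by
\begin{equation}\label{u}
u\Big(\frac q{z^2}+\frac m{x^2}\Big)=(p-1)R_2 .
\end{equation}
For $p=1$ this says $u=0$. For $p=2$ it makes $u$ positive and says $R_1=R_2$.
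In both cases $(p-1)u=u$, and the metric is Einstein if and only if the three
functions
\[
f_1=m(R_{13}-R_{23}),\quad f_2=(q-p)(R_{12}-R_{23}),\quad
f_3=\tfrac12(q-p)(R_2-R_{23})
\]
vanish. Let $F=\max\{0,f_1,f_2,f_3\}$ and
$\theta=\frac{q-2}{q-1}\in[\frac12,1)$. The two regions are
\[
D_-=\{0<x\le1\le z,\ 0<v\le\theta z\},\qquad
D_+=\{0<z\le1\le x,\ 0<v\le\theta z\}.
\]
Each is mapped homeomorphically onto $[0,\infty)^3$ by
\begin{equation}\label{coord}
(s_1,s_2,s_3)=\big(|\log x|,\ |\log z|,\ \log(\theta z/v)\big).
\end{equation}
The next two lemmas verify the hypotheses of Lemma \ref{kkm}.

\begin{lemma}\label{bounded}
On the subset of $D_\pm$ where $F=0$, the variables $x,z,v$ are bounded above
and bounded away from zero.
\end{lemma}

\begin{proof}
On $D_\pm$ we have $x^2+z^2>1$, so $R_{23}<2N$. If $F=0$, then
$1/v<R_2\le R_{23}<2N$, and hence $z>v>1/(2N)$. Also $R_{23}>0$ gives
\begin{equation}\label{xz}
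x^2+z^2-1<2Nxz .
\end{equation}
Since $\min\{x,z\}\le1$, this bounds $x$ and $z$, and thus $v$, from above.

Suppose that $x\to0$ along a sequence on which $F=0$. The sequence lies in
$D_-$, so $z\to1$ by \eqref{xz}. By \eqref{u} the quantity $u/x^2\le R_2/m$ is
bounded. Therefore $xR_{13}\to2N-2q=2(p+m-2)>0$, which contradicts
$R_{13}\le R_{23}<2N$.
\end{proof}

\begin{lemma}\label{faces}
In $D_\pm$ we have $f_1<0$ if $x=1$, $f_2<0$ if $z=1$, and $f_3<F$ if
$v=\theta z$.
\end{lemma}

\begin{proof}
By Lemma \ref{ricci},
\begin{align*}
R_{13}-R_{23}&=(q-1)v-(q-p)z-u\le(p-2)z-u &&\text{if } x=1,\\
R_{12}-R_{23}&=(p-m)x-u\le (p-2)x-u &&\text{if } z=1.
\end{align*}
Both are negative, because either $p=1$, or $p=2$ and $u>0$.

Now let $v=\theta z$ and put $w=u/z$. Lemma \ref{ricci} gives
\begin{align}
zR_2&=q-1+p\theta+m\theta z^2,\label{a}\\
zR_{12}&=2p+q-2-w+\frac mx\big(z^2-(x-1)^2\big),\label{b}\\
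z(R_{13}-R_{23})&=\frac{x-1}{x}\big((p+q)(x+1)-2Nz\big)
+z^2\Big(q-2-\frac{q-p}{x}-\frac{w}{x^2}\Big),\label{c}
\end{align}
and \eqref{u} reads
\begin{equation}\label{w}
w\,(q+mz^2/x^2)=(p-1)\,zR_2 .
\end{equation}
If $p=1$, then $w=0$. If $p=2$, then by \eqref{a} and \eqref{w} the number $w$
is the mean of $(q-1+2\theta)/q\in[1,1+1/q)$ and $\theta x^2$ with the positive
weights $q$ and $mz^2/x^2$. So for $p=2$ we have
\begin{equation}\label{wbounds}
w<1+1/q\ \text{ in } D_-,\qquad w>1/2\ \text{ in } D_+ .
\end{equation}

\smallskip
\underline{Case 1.} The point lies in $D_-$. By \eqref{a} and \eqref{b},
\[
z(R_{12}-R_2)=\Big(p-1+\frac p{q-1}-w\Big)
+\frac mx\Big(z^2(1-\theta x)-(1-x)^2\Big).
\]
The first bracket is positive, by \eqref{wbounds} if $p=2$. The second is
positive since $z^2(1-\theta x)>1-x\ge(1-x)^2$. Hence $2f_3<f_2\le 2F$.

\smallskip
\underline{Case 2.} The point lies in $D_+$ and $Nz\le px+q$. Add $m$ times
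\eqref{c} to $q-p$ times \eqref{b} and subtract $(q-p)zR_2$. Using \eqref{w} and
then \eqref{a}, we obtain
\[
z(f_1+f_2-2f_3)=\frac{2m(x-1)}{x}\,(px+q-Nz)+C,
\]
where
\begin{align*}
C&=(q-p)(2p+q-2)+m(q-2)z^2+pw-(q-1)zR_2\\
 &=1-2(p-1)^2+pw .
\end{align*}
Thus $C=1$ if $p=1$, and $C=2w-1>0$ if $p=2$, by \eqref{wbounds}. Since
$x\ge 1$, it follows that $2f_3<f_1+f_2\le2F$.

\smallskip
\underline{Case 3.} The point lies in $D_+$ and $Nz>px+q$. Since $z\le1$,
$\theta<1$ and $Nz>p$, we have
\begin{align*}
z(R_{23}-R_2)&=2Nz-px+\frac{p(1-z^2)}{x}-(q-2+m\theta)z^2-(q-1+p\theta)\\
&>2Nz-px-(N-p)z^2-(q-1+p)\\
&=(Nz-px-q)+(Nz-p)(1-z)+\big(1-pz(1-z)\big)>0 .
\end{align*}
Hence $f_3<0\le F$.
\end{proof}

\begin{theorem}\label{two}
Let $p\in\{1,2\}$, $q\ge3$ and $m\ge2$. Then $\SO(p+q+m)/\SO(m)$ carries two
Einstein metrics of the form \eqref{metric}, one with $x<1<z$ and one with
$z<1<x$.
\end{theorem}

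\begin{proof}
By Lemmas \ref{bounded} and \ref{faces}, Lemma \ref{kkm} applies to
$f_1,f_2,f_3$ in the coordinates \eqref{coord}. It gives a common zero in the
interior of $D_-$ and another in the interior of $D_+$.
\end{proof}

\section{The Stiefel manifolds $V_k\R^n$, including $V_4\R^n$ and $V_5\R^7$}

As in \cite{ASS1}, we count invariant metrics up to scale and do not study
isometries between them. The two theorems of that paper are the cases $k=4$ and
$(k,n)=(5,7)$ of the following statement.

\begin{theorem}\label{main}
Let $4\le k\le n-2$.
\begin{enumerate}
\item There are at least four $\SO(n)$-invariant Einstein metrics on $V_k\R^n$,
namely Jensen's two metrics and two metrics defined by
$\Ad(\SO(k-1)\times\SO(n-k))$-invariant scalar products \eqref{metric} with
$p=1$.
\item If $k\ge5$, there are at least six. The two additional ones are defined by
$\Ad(\SO(2)\times\SO(k-2)\times\SO(n-k))$-invariant scalar products
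\eqref{metric} with $p=2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take the two metrics \eqref{jensen} and apply Theorem \ref{two} with
$(p,q,m)=(1,k-1,n-k)$. If $k\ge5$, apply it also with $(p,q,m)=(2,k-2,n-k)$.
All these metrics have coefficient $1$ on $e_{kn}$, so two of them are
proportional only if they are equal. The pair of coefficients on
$(e_{1n},e_{2n})$ is $(1,1)$ for Jensen's metrics, $(x,1)$ for $p=1$, and
$(x,x)$ for $p=2$. For each $p$ one metric has $x<1$ and the other has $x>1$.
Hence the metrics are pairwise distinct.
\end{proof}

The proof locates the solutions without computing them. For comparison only, we
list the numerical solutions on $V_5\R^7$ from \cite{ASS1}, rounded to three
decimals, together with the regions that contain them. In the notation of that
paper, $(p,q,m)=(k_1,k_2,k_3)$ and $(x,z,u,v)=(x_{13},x_{12},x_1,x_2)$, with
$x_{23}=1$.

\medskip
\begin{center}
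\begin{tabular}{|c|c|c|c|c|c|}
\hline
$(p,q,m)$ & region & $x$ & $z$ & $u$ & $v$\\
\hline
$(1,4,2)$ & $D_-$ & $0.253$ & $1.017$ & -- & $0.245$\\
$(1,4,2)$ & $D_+$ & $1.161$ & $0.669$ & -- & $0.291$\\
\hline
$(2,3,2)$ & $D_-$ & $0.350$ & $1.032$ & $0.456$ & $0.121$\\
$(2,3,2)$ & $D_+$ & $1.139$ & $0.620$ & $0.832$ & $0.149$\\
\hline
\end{tabular}
\end{center}

\end{document}
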